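\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\allowdisplaybreaks[3]
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}

\title{\bf On the convergence of $\sum c_kf(kx)$ in Lipschitz classes
and the strong law for $f(n_kx)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the critical condition for the almost everywhere convergence of
$\sum c_kf(kx)$ when $f$ is a mean zero periodic function in
Lip$(\alpha)$, $0<\alpha<1/2$. The condition
$\sum c_k^2\exp(K(\log k)^{1-2\alpha}/\log\log k)<\infty$ is sufficient for
$K>K_1$ and insufficient for $K<K_1$, where $K_1=K_1(\alpha)$ is given by a
one-dimensional variational formula. We obtain the corresponding result, again
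with the sharp constant, for $\sum c_kf(n_kx)$ with arbitrary $(n_k)$. The same
method gives the optimal Fourier condition in Khinchin's problem for arbitrary
sequences: if $\sum|\hat f(j)|^2(\log j/\log\log j)^{2/3}<\infty$, then
$\sum_{k\le N}f(n_kx)=o(N)$ a.e.\ for every increasing sequence of positive
integers. No weight of smaller order has this property, even for centered
indicator functions.
\end{abstract}

\section{Introduction}

Consider a real measurable function $f$ of period $1$ with
\begin{equation}\label{f0}
\int_0^1f(x)\,dx=0,\qquad \int_0^1f(x)^2\,dx<\infty,
\end{equation}
and an increasing sequence $(n_k)$ of positive integers. A classical question
asks how small the real coefficients $c_k$ must be for
\begin{equation}\label{ser}
\sum_{k=1}^\infty c_kf(n_kx)
\end{equation}
to converge almost everywhere, the principal case being $n_k=k$. Square
summability is enough for the sine and cosine (Carleson \cite{ca}) and for
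$f\in\text{Lip}(\alpha)$ with $\alpha>1/2$ (Gaposhkin \cite{ga68}). It is not
enough in general (Nikishin \cite{ni}), nor in Lip$(1/2)$ (Berkes \cite{be97}).
Just outside Gaposhkin's range one needs an extra power of $\log\log k$. For $f$
of bounded variation and general $(n_k)$, Berkes \cite{be} showed that
$\sum c_k^2(\log\log k)^\gamma<\infty$ is sufficient when $\gamma>4$ and
insufficient when $\gamma<2$. Aistleitner, Berkes and Seip \cite{abs} also
covered Lip$(1/2)$, and Lewko and Radziwi\l\l\ \cite{lr} reached $\gamma>2$ for
bounded variation. For the classes defined by $\hat f(j)=O(|j|^{-\sigma})$,
$1/2<\sigma<1$, Aistleitner, Berkes, Seip and Weber \cite{absw} found the extra
factors up to a constant in the exponent.

These results do not cover Lip$(\alpha)$ with $\alpha<1/2$, one of the unsettled
cases listed in \cite{be}. Here Gaposhkin \cite{ga66} gave the extra factor
$k^{1-2\alpha}(\log k)^\beta$ with a suitable $\beta$. For $n_k=k$, work of
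Aistleitner \cite{ai}, Berkes and Weber \cite{bw} and Weber \cite{we} led to
factors of divisor type, of size $k^{o(1)}$. To our knowledge the correct order
was not known. We determine it, together with the constant in the exponent.

Let $\cU$ be the set of finitely supported sequences $u=(u_n)_{n\ge0}$ of
non-negative numbers with $\sum u_n^2=1$, and put
$$
\rho(u)=\sum_n u_nu_{n+1},\qquad H_1(u)=\sum_n nu_n^2,\qquad
H_2(u)=-\sum_n u_n^2\log u_n^2 .
$$
For $0<\alpha<1/2$ and $i=1,2$ define
$$
g_i(t)=\sup_{u\in\cU}\big(t\rho(u)^2-H_i(u)\big),\qquad
G_i=\int_0^\infty g_i(v^{-2\alpha})\,dv,
$$
$$
K_i=\frac1{1-2\alpha}\left(\frac{(1-2\alpha)G_i}{2\alpha}\right)^{2\alpha}.
$$
We shall see that $0<K_i<\infty$.

\bigskip\noindent
{\bf Theorem 1.} {\it Let $0<\alpha<1/2$.

{\rm(i)} If $f\in{\rm Lip}(\alpha)$ satisfies (\ref{f0}) and
\begin{equation}\label{c1}
\sum_{k\ge3}c_k^2\exp\left(K\,\frac{(\log k)^{1-2\alpha}}{\log\log k}\right)<\infty
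\end{equation}
for some $K>K_1$, then $\sum c_kf(kx)$ converges a.e. For every $K<K_1$ there
are $f\in{\rm Lip}(\alpha)$ satisfying (\ref{f0}) and $(c_k)$ satisfying
(\ref{c1}) such that $\sum c_kf(kx)$ diverges a.e.

{\rm(ii)} If $f\in{\rm Lip}(\alpha)$ satisfies (\ref{f0}) and
\begin{equation}\label{c2}
\sum_{k\ge3}c_k^2\exp\left(K\,\frac{(\log k)^{1-2\alpha}}{(\log\log k)^{2\alpha}}\right)<\infty
\end{equation}
for some $K>K_2$, then (\ref{ser}) converges a.e.\ for every increasing
$(n_k)$. For every $K<K_2$ there are $f\in{\rm Lip}(\alpha)$ satisfying
(\ref{f0}), $(c_k)$ satisfying (\ref{c2}) and an increasing $(n_k)$ such that
(\ref{ser}) diverges a.e.}

\bigskip
The convergence statements use only $\|f(\cdot+h)-f\|_2=O(|h|^\alpha)$, so the
same constants are critical for this larger class. In (i), a sufficient
condition of the same shape with a larger constant can be obtained by divisor
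arguments like those of \cite{bw}, \cite{we}; the point of (i) is the exact
constant and the a.e.\ divergence along $n_k=k$. We do not decide the
borderline cases $K=K_i$.

For much rougher $f$ even the strong law of large numbers
\begin{equation}\label{slln}
\sum_{k=1}^Nf(n_kx)=o(N)\qquad\text{a.e.}
\end{equation}
can fail. Khinchin \cite{kh} conjectured (\ref{slln}) for $n_k=k$ and centered
indicators of measurable sets, and Marstrand \cite{ma} disproved this. For
$n_k=k$ the condition $\sum|\hat f(j)|^2\log\log j<\infty$ is sufficient by
Koksma \cite{ko}, and the weight is optimal by Bourgain \cite{bo} and Berkes and
Weber \cite{bw}. For lacunary $(n_k)$ the problem goes back to Erd\H os
\cite{er}; by Matsuyama \cite{mat} and Ho \cite{ho}, the critical rate of
$L^2$ approximation by polynomials of degree $n$ is $(\log\log n)^{-1/2}$. For
arbitrary $(n_k)$ the classical second moment argument requires the weight
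$\log j$, and we know of no improvement in the literature. The true weight is
$$
W(j)=\left(\frac{\log j}{\log\log j}\right)^{2/3},\qquad j\ge3 .
$$

\bigskip\noindent
{\bf Theorem 2.} {\it If $f$ satisfies (\ref{f0}) and
\begin{equation}\label{W}
\sum_{j\ge3}|\hat f(j)|^2\,W(j)<\infty,
\end{equation}
then (\ref{slln}) holds for every increasing sequence $(n_k)$ of positive
integers. Conversely, let $0\le w(j)=o(W(j))$ and $\e>0$. Then there are a set
$E\subset\mathbb R/\mathbb Z$ of measure less than $\e$ with
$\sum_{j\ge3}|\hat{\bf 1}_E(j)|^2w(j)<\infty$ and an increasing sequence
$(n_k)$ such that}
$$
\limsup_{N\to\infty}\frac1N\sum_{k=1}^N{\bf 1}_E(n_kx)=1\qquad\text{a.e.}
$$

\bigskip
In particular, $\|f(\cdot+h)-f\|_2=O((\log1/h)^{-\gamma})$ implies the strong
law along all sequences if $\gamma>1/3$, and does not if $\gamma<1/3$. The
exponent has a geometric origin. A distribution on $\mathbb Z^d$ that is almost
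invariant under all shifts in $\{0,1\}^d$ must have width of order $\sqrt d$.
Viewed as exponents of the first $d$ primes, its points are integers $j$ with
$\log j\asymp d^{3/2}\log d$, that is, $W(j)\asymp d$. The $2^d$ shifts provide
$d$ dyadic ranges of $N$ in which the strong law can be violated.

Our upper bounds do not use GCD sums. They come from inequalities for the
exponent of a single prime, which are multiplied together without loss, as in
Beckner's treatment of Young's inequality \cite{bec}. The product weights in the
counterexamples descend from G\'al's construction \cite{gal}. The fourth moment
bound in Lemma 1 appears in Benatar, Nishry and Rodgers \cite{bnr}. Almost
invariant sets are the usual source of counterexamples to Khinchin's conjecture,
and the sine weights and random sampling in Lemma 6 follow an idea of Kindler,
O'Donnell, Rao and Wigderson \cite{korw}.

\section{Proofs}

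We write $e(x)=e^{2\pi ix}$, $\lambda$ for Lebesgue measure on
$\mathbb R/\mathbb Z$, and $v_p(k)$ for the exponent of the prime $p$ in $k$.
Two standard inequalities will be used. Since
$n\int_0^{1/n}|e(jh)-1|^2dh\ge1$ for $|j|\ge n$, we have
\begin{equation}\label{tail}
\sum_{|j|\ge n}|\hat f(j)|^2\le\sup_{0<h\le1/n}\|f(\cdot+h)-f\|_2^2 .
\end{equation}
The binary expansion of $N$ gives the Rademacher--Menshov bound
\begin{equation}\label{rm}
\Big\|\max_{N\le2^m}\Big|\sum_{k\le N}X_k\Big|\Big\|_2\le
\sum_{l=0}^m\Big(\sum_{I}\Big\|\sum_{k\in I}X_k\Big\|_2^2\Big)^{1/2},
\end{equation}
where $I$ runs through the $2^{m-l}$ consecutive blocks of length $2^l$ in
$[1,2^m]$.

Until the end of the proof of Theorem 1, $\alpha$ is fixed and $i\in\{1,2\}$
indicates the part of the theorem. Let $u\in\cU$, let $u_{n_0}$ be its largest
term, and put $\beta=1-u_{n_0}^2$. The Cauchy--Schwarz inequality gives
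$\rho(u)^2\le H_1(u)$ and $\rho(u)\le2\sqrt\beta$, while
$H_2(u)\ge-\log(1-\beta)\ge\beta$. Hence
\begin{equation}\label{rhoH}
\rho(u)^2\le4H_i(u).
\end{equation}
Thus $g_i(t)=0$ for $0\le t\le1/4$. Also $0\le g_i(t)\le t$, the function $g_i$
is Lipschitz with constant $1$, and $g_i(t)>0$ for large $t$. Therefore
$0<G_i<\infty$, and the integral defining $G_i$ may be cut off at
$B=8^{1/(2\alpha)}$. By differentiation,
\begin{equation}\label{min}
K_i=\min_{V>0}\,(V+G_i)V^{2\alpha-1}.
\end{equation}
For a finite set $\cA\subset\mathbb N$ let $S_1(\cA)=\max\cA$ and
$S_2(\cA)=\#\cA$. Put
$$
\Lambda_1(N)=\frac{(\log N)^{1-2\alpha}}{\log\log N},\qquad
\Lambda_2(N)=\frac{(\log N)^{1-2\alpha}}{(\log\log N)^{2\alpha}},
$$
$$
\ell_1(y)=y,\qquad \ell_2(y)=\frac y{\log y},\qquad
T=T(y)=\frac{y^{1-2\alpha}}{\log y}.
$$
For fixed $V>0$ and $y\to\infty$,
\begin{equation}\label{scale}
\log N\sim V\ell_i(y)\quad\text{implies}\quad \Lambda_i(N)\sim V^{1-2\alpha}T .
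\end{equation}
The first lemma provides the blocks from which the divergent series are built.

\bigskip\noindent
{\bf Lemma 1.} {\it Let $0<K<K_i$. For every sufficiently large $y$ there are a
number $N\ge y$, a finite set of integers $\cN\subset[y,\infty)$ with
$S_i(\cN)\le N$, a centered Gaussian vector $(\zeta_n)_{n\in\cN}$ with
$\sum\E\zeta_n^2\le1$, and a real mean zero trigonometric polynomial $f$ with
$|f|\le1$ and $|f(x)-f(x')|\le8\pi|x-x'|^\alpha$, such that
$$
\E\Big(\sum_{n\in\cN}\zeta_nf(nx)\Big)^2\ge e^{K\Lambda_i(N)}
$$
for all $x$ outside a set of measure at most $y^{-2}$.}

\medskip\noindent
{\bf Proof.} {\it Choice of weights.} Let $0<G'<G_i$. Choosing near maximizers
on the intervals of a fine partition, we find $\eta>0$ and a step function
$v\mapsto u^{(v)}\in\cU$ on $[\eta,B]$ for which
$$
U=\int_\eta^Bv^{-2\alpha}\rho(u^{(v)})^2dv,\qquad
V=\int_\eta^BH_i(u^{(v)})\,dv
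$$
satisfy $U-V>G'$. By (\ref{rhoH}), $V>0$. By (\ref{min}) we can take $G'$ so
close to $G_i$, and then $\delta>0$ so small, that
\begin{equation}\label{UV}
U\big((1+2\delta)V\big)^{2\alpha-1}>K .
\end{equation}
These data are now fixed, and $y\to\infty$.

Let $\mathcal P$ be the set of primes in $(\eta y,By]$. Put
$b(k)=\prod_{p\in\mathcal P}u^{(p/y)}_{v_p(k)}$ if all prime factors of $k$ lie
in $\mathcal P$, and $b(k)=0$ otherwise. Then $b^2$ is a probability
distribution under which the exponents $v_p(k)$ are independent and uniformly
bounded. On its support let $h(k)=\log k$ if $i=1$, and $h(k)=-\log b(k)^2$ if
$i=2$. In both cases $h$ is a sum over $p\in\mathcal P$ of terms that depend only
on $v_p(k)$ and lie between $0$ and $O(\log y)$. By the prime number theorem its
mean is $\bar h\sim V\ell_i(y)$. Set
$$
X=e^{(1+2\delta)\bar h},\qquad \cA=\{k:\ b(k)>0,\ h(k)\le\log X\}.
$$
Then $S_i(\cA)\le X$. If $i=1$, we also have
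$\#\cA\le e^{O(y/\log y)}=X^{o(1)}$.

Let $z(j)=\sum_{k\in\cA}b(k)b(jk)$, and let $z_0(j)$ be the same sum over all
$k$. If $j$ divides $\prod_{p\in\mathcal P}p$, then
$z_0(j)=\prod_{p\mid j}\rho(u^{(p/y)})$. Summing over these $j$, we obtain
$$
\Pi:=\sum_j j^{-2\alpha}z_0(j)^2
=\prod_{p\in\mathcal P}\big(1+p^{-2\alpha}\rho(u^{(p/y)})^2\big)=e^{(U+o(1))T}.
$$
With the weights $j^{-2\alpha}z_0(j)^2/\Pi$, the mean number of prime factors of
$j$ is at most $\sum_{\mathcal P}p^{-2\alpha}=O(T)$. So at least half of $\Pi$
comes from $j$ with at most $y^{1-2\alpha}$ prime factors and $z_0(j)>0$. Such a
$j$ is $X^{o(1)}$. Moreover $b(k)b(jk)/z_0(j)$ is a product distribution in $k$
which agrees with $b^2$ in the coordinates $p\nmid j$. Under it the mean of $h$
is at most $\bar h+O(y^{1-2\alpha}\log y)\le(1+\delta)\bar h$, and Markov's
inequality gives $z(j)\ge\delta z_0(j)/(1+2\delta)$. These $j$ occupy at most
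$y$ dyadic ranges. Hence there is an integer $J=X^{o(1)}$ with
\begin{equation}\label{J}
J^{-2\alpha}\sum_{J\le j<2J}z(j)^2\gg\Pi/y .
\end{equation}

{\it Choice of $f$.} Let $\chi$ be completely multiplicative, with the
$\chi(p)$ independent and uniform on the unit circle. Put
$m_j=\max(0,1-|j-2J|/(2J))$ and
$$
P(x)=\sum_{j\ge1}m_jz(j)\chi(j)e(-jx),\qquad
C(x)=\sum_{k\in\cA}b(k)\overline{\chi(k)}e(kx).
$$
The equations $j_1+j_2=j_3+j_4$ and $j_1j_2=j_3j_4$ force
$\{j_1,j_2\}=\{j_3,j_4\}$. Thus $\E\|P\|_4^4\le2\|P\|_2^4$ and
$\E\|C\|_4^4\le2$. Fix $\chi$ with $\|P\|_4^4\le4\|P\|_2^4$ and
$\|C\|_4^4\le4$. By H\"older's inequality, $\|P\|_1\ge\|P\|_2/2$.

Let $\phi=\overline P/|P|$ and
$f_0(x)=J^{-\alpha}\sum_jm_j\hat\phi(j)e(jx)$. The $m_j$ are the coefficients of
a modulated Fej\'er kernel, so $|f_0|\le J^{-\alpha}$. The spectrum of $f_0$ lies
in $(0,4J)$, so Bernstein's inequality gives $|f_0'|\le8\pi J^{1-\alpha}$. Hence
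$|f_0(x)-f_0(x')|\le8\pi|x-x'|^\alpha$. For
$F_0(x)=\sum_{k\in\cA}b(k)\overline{\chi(k)}f_0(kx)$ we have
$$
\|F_0\|_2\ge\Big|\sum_{n\ge1}\hat F_0(n)b(n)\chi(n)\Big|
=\Big|\sum_{j\ge1}\hat f_0(j)\chi(j)z(j)\Big|=J^{-\alpha}\|P\|_1 .
$$
For a suitable choice of $f$ as the real or imaginary part of $f_0$, and of
$(c_k)$ as the real or imaginary part of $(b(k)\overline{\chi(k)})$, the function
$F(x)=\sum_{k\in\cA}c_kf(kx)$ satisfies $\|F\|_2\ge\|F_0\|_2/4$. Using (\ref{J})
and $\sum_j|\hat f(j)|\le8J$, we get
\begin{equation}\label{F}
\|F\|_2^2\ge e^{(U+o(1))T},\qquad \|F\|_4\le 8J\|C\|_4=X^{o(1)},\qquad
\sum_n|\hat F(n)|\le8J\,\#\cA .
\end{equation}

{\it From the mean to most $x$.} Let $R=F^2-\|F\|_2^2$, a trigonometric
polynomial with mean zero, and let $\cQ$ be a set of $M$ primes exceeding $By$.
If $i=1$, take the smallest such primes. Treating each frequency of $R$
separately gives
$$
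\Big\|\frac1M\sum_{q\in\cQ}R(qx)\Big\|_2\le M^{-1/2}\sum_n|\hat R(n)|
\le M^{-1/2}X^{o(1)} .
$$
If $i=2$, take primes that also exceed the degree of $R$. The $R(qx)$ are then
orthogonal, and the same norm is at most $M^{-1/2}\|F\|_4^2\le M^{-1/2}X^{o(1)}$.
In both cases some $M=X^{o(1)}$ makes the norm at most $1/y$. Then
$M^{-1}\sum_qF(qx)^2\ge\|F\|_2^2-1$ outside a set of measure $y^{-2}$.

The products $qk$ with $q\in\cQ$, $k\in\cA$ are distinct; let $\cN$ be their set.
Put $\zeta_{qk}=M^{-1/2}\xi_qc_k$ with independent standard normal $\xi_q$. Then
$\sum\E\zeta_n^2\le1$ and
$\E(\sum\zeta_nf(nx))^2=M^{-1}\sum_qF(qx)^2$. Take $N=X\max\cQ$ if $i=1$, and
$N=XM$ if $i=2$. Then $S_i(\cN)\le N$ and $\log N\sim(1+2\delta)V\ell_i(y)$. The
lemma follows from (\ref{scale}), (\ref{UV}) and (\ref{F}).

\bigskip
For the upper bounds we need a product principle. In what follows $a,b$ are
non-negative and finitely supported. If they are sequences indexed by $n\ge0$,
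we extend them by zero to $\mathbb Z$ and put
$$
(a*b)(m)=\sum_na_nb_{m-n},\qquad (a\circ b)(m)=\sum_na_nb_{m+n}.
$$
If they are functions on $\mathbb N$, we extend them by zero to the positive
rationals and use the same symbols for $\sum_ja(j)b(\xi/j)$ and
$\sum_ja(j)b(\xi j)$, as functions of the positive rational $\xi$.

\bigskip\noindent
{\bf Lemma 2.} {\it Let $\bullet$ be $*$ or $\circ$, let $s,q\ge1$, and let
$\sigma,\tau$ be positive completely multiplicative functions. Suppose that for
each prime $p$ there are a set $I_p\subset\{0,1,\ldots\}$ and a number $C_p\ge1$
such that
$$
\|a\bullet b\|_s\le C_p\,\|(\sigma(p)^na_n)\|_2\,\|(\tau(p)^nb_n)\|_q
$$
for all sequences $a,b$ supported in $I_p$. Then
$\|a\bullet b\|_s\le(\prod_pC_p)\|\sigma a\|_2\|\tau b\|_q$ for all functions
$a,b$ on $\mathbb N$ supported on integers $j$ with $v_p(j)\in I_p$ for every
$p$.}

\medskip\noindent
{\bf Proof.} We use induction on the number of primes that divide an element of
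the supports, proving the bound with the product restricted to these primes.
Single out one of them, $p$. For $p\nmid j$ put $a^{(n)}(j)=a(p^nj)$ and
$b^{(n)}(j)=b(p^nj)$, and let $A_n=\|\sigma a^{(n)}\|_2$,
$B_n=\|\tau b^{(n)}\|_q$. The restriction of $a\bullet b$ to $v_p(\xi)=m$ is a
dilate of $\sum_na^{(n)}\bullet b^{(m\mp n)}$. By the triangle inequality and the
induction hypothesis, its $\ell^s$ norm is at most $C'\,(A\bullet B)(m)$, where
$C'$ is the product of the constants of the other primes. Take the $\ell^s$ norm
in $m$ and apply the hypothesis for $p$ to the sequences $A,B$.

\bigskip\noindent
{\bf Lemma 3.} {\it Let $K>K_i$, and let $f$ satisfy (\ref{f0}) and
$\|f(\cdot+h)-f\|_2=O(|h|^\alpha)$. If $N\ge N_0(f,\alpha,K)$ and
$S_i(\cA)\le N$, then for all real $c_k$}
$$
\Big\|\sum_{k\in\cA}c_kf(kx)\Big\|_2^2\le e^{K\Lambda_i(N)}\sum_{k\in\cA}c_k^2 .
$$

\medskip\noindent
{\bf Proof.} Let $V$ attain the minimum in (\ref{min}), define $y$ by
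$\log N=V\ell_i(y)$, and put $\e=T/\ell_i(y)$. We apply Lemma 2 to $*$ with
$s=2$, $\sigma(j)=j^\alpha$ and no restriction on the supports. The other
parameters are
$$
\begin{array}{llll}
q=2,&\tau(k)=k^{\e/2},&\e_p=\e\log p&\quad\text{if } i=1,\\[2pt]
q=2/(1+\e),&\tau(k)=1,&\e_p=\e&\quad\text{if } i=2 .
\end{array}
$$
In both cases $\|\tau b\|_q^2\le N^\e\|b\|_2^2$ for $b$ supported in $\cA$, and
Jensen's inequality gives
\begin{equation}\label{jen}
\|(\tau(p)^nu_n)\|_q^2\ge e^{\e_pH_i(u)},\qquad u\in\cU .
\end{equation}

To estimate $C_p$, let $u\in\cU$ and
$\rho^*=\max_{m\ge1}\sum_nu_nu_{n+m}$. If the maximum is attained at $m$, define
$u'\in\cU$ by $(u'_n)^2=\sum_{0\le r<m}u_{mn+r}^2$. Then
\begin{equation}\label{group}
\rho^*\le\rho(u'),\qquad H_i(u')\le H_i(u).
\end{equation}
For a sequence $a$ put $\Sigma=\sum_{n\ge1}a_n$, so that
$(p^{2\alpha}-1)\Sigma^2\le\sum_{n\ge1}p^{2\alpha n}a_n^2$. If $p^{2\alpha}>2$,
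then
$$
\|a*u\|_2^2\le a_0^2+2\rho^*a_0\Sigma+\Sigma^2
\le\Big(1+\frac{(\rho^*)^2}{p^{2\alpha}-2}\Big)a_0^2+(p^{2\alpha}-1)\Sigma^2 .
$$
Together with (\ref{jen}) and (\ref{group}), this shows that we may take
\begin{equation}\label{Cp}
\log C_p^2=\e_p\,g_i\Big(\frac1{\e_p(p^{2\alpha}-2)}\Big).
\end{equation}
For any $p$ we may also take $C_p^2=(1-p^{-2\alpha})^{-1}$, because
$\|a*u\|_2\le\|a\|_1$.

Fix a small $\eta>0$. With the second choice, the primes $p\le\eta y$ contribute
$O(\eta^{1-2\alpha}T)$ to $\sum\log C_p^2$. For $\eta y<p\le By$ we have
$\e_p\sim y^{-2\alpha}$ uniformly, so by (\ref{Cp}) and the prime number theorem
these primes contribute at most $(G_i+o(1))T$. For $p>By$ the argument of $g_i$
in (\ref{Cp}) is at most $1/4$, so $C_p=1$. Since $N^\e=e^{VT}$ and $\eta$ is
arbitrary, Lemma 2, (\ref{min}) and (\ref{scale}) yield
\begin{equation}\label{conv}
\|a*b\|_2^2\le e^{(K_i+o(1))\Lambda_i(N)}\sum_jj^{2\alpha}a(j)^2\sum_kb(k)^2,
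\end{equation}
uniformly in $a$ and in $b$ supported in $\cA$.

Now split the Fourier series of $f$ at $J=N^{1/(2\alpha)}$. By (\ref{tail}), the
part with $|j|>J$ has norm $O(N^{-1/2})$. As $\#\cA\le N$, it contributes
$O(\|c\|_2)$ to the norm in the lemma. Also by (\ref{tail}),
$\sum_{1\le j\le J}j^{2\alpha}|\hat f(j)|^2=O(\log N)$. The frequencies
$1\le j\le J$ contribute at most $\|a*b\|_2$ with $a(j)=|\hat f(j)|$ on $[1,J]$
and $b(k)=|c_k|$ on $\cA$, and so do the frequencies $-J\le j\le-1$. The lemma
follows from (\ref{conv}), since $\log\log N=o(\Lambda_i(N))$.

\bigskip\noindent
{\bf Proof of Theorem 1.} We first construct the divergent series. We may assume
$K>0$; fix $K'$ with $K<K'<K_i$. Apply Lemma 1 with $K'$ and $y=y_\nu$,
$\nu=1,2,\ldots$, obtaining $N_\nu$, $\cN_\nu$, $f_\nu$ and Gaussian vectors,
which we take independent. Let $y_\nu\ge2^\nu$ grow so fast that
$\max\cN_\nu<y_{\nu+1}$, $N_{\nu+1}\ge2N_\nu$,
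$\Lambda_i(k)\le\Lambda_i(2N_\nu)$ for $3\le k\le2N_\nu$, and
$$
K'\Lambda_i(N_\nu)-K\Lambda_i(2N_\nu)\ge8\nu\log2 .
$$
Attach to $n\in\cN_\nu$ the coefficient
$d_n=2^{-\nu}e^{-K\Lambda_i(2N_\nu)/2}\zeta_n$. If $i=1$, put $n_k=k$ and let
$c_k=d_k$ on $\bigcup\cN_\nu$ and $c_k=0$ elsewhere. If $i=2$, let $(n_k)$
enumerate $\bigcup\cN_\nu$ in increasing order and put $c_k=d_{n_k}$. In both
cases $n_k\in\cN_\nu$ implies $k\le2N_\nu$. So the sum in (\ref{c1}),
respectively (\ref{c2}), has finite expectation and is almost surely finite.

Let $\theta_\nu$ be uniform on $[0,1]$, independent of each other and of the
Gaussian vectors, and put $f=\sum2^{-\nu}\theta_\nu f_\nu$. This function belongs
to Lip$(\alpha)$ and satisfies (\ref{f0}). The sum
$Z_\nu=\sum_{n\in\cN_\nu}d_nf(nx)$ is a block of consecutive terms of
(\ref{ser}). It equals $2^{-\nu}\theta_\nu Y_\nu$ plus a quantity that does not
involve $\theta_\nu$, where $Y_\nu=\sum_{n\in\cN_\nu}d_nf_\nu(nx)$. For $x$
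outside a set of measure $4^{-\nu}$, the variable $Y_\nu$ is Gaussian with
variance at least $2^{6\nu}$, so $P(|Y_\nu|\le4^\nu)\le2^{-\nu}$. When
$|Y_\nu|>4^\nu$, the set of $\theta_\nu$ with $|Z_\nu|\le1$ has measure at most
$2^{1-\nu}$. Therefore
$$
(\lambda\times P)(|Z_\nu|\le1)\le4^{-\nu}+3\cdot2^{-\nu}.
$$
By the Borel--Cantelli lemma and Fubini's theorem, almost every realization has
$|Z_\nu(x)|>1$ for all large $\nu$, for almost all $x$. For such a realization
(\ref{ser}) diverges a.e.

For the convergence statements let $K_i<K'<K$, with $n_k=k$ if $i=1$, and put
$$
M_m(x)=\max_{2^m<N\le2^{m+1}}\Big|\sum_{2^m<k\le N}c_kf(n_kx)\Big| .
$$
By (\ref{rm}) and Lemma 3, for large $m$,
$$
\|M_m\|_2^2\le(m+1)^2e^{K'\Lambda_i(2^{m+1})}\sum_{2^m<k\le2^{m+1}}c_k^2
\le m^{-4}\sum_{2^m<k\le2^{m+1}}c_k^2e^{K\Lambda_i(k)} .
$$
Hence $\sum\|M_m\|_2<\infty$. Thus $\sum M_m<\infty$ a.e., and (\ref{ser})
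converges a.e.

\bigskip
Theorem 2 requires three further lemmas. We shall use the fact that non-negative
unit vectors $a,b$ in $\ell^2$ satisfy
\begin{equation}\label{tv}
\frac12\sum_n|a_n^2-b_n^2|\le\frac12\|a-b\|_2\|a+b\|_2
=\sqrt{1-\langle a,b\rangle^2}.
\end{equation}
The left side is the total variation distance between $a^2$ and $b^2$.

\bigskip\noindent
{\bf Lemma 4.} {\it There is an absolute constant $C_0$ such that for $s\ge3$
and all non-negative finitely supported sequences $(a_n)_{n\ge0}$,
$(b_n)_{n\ge0}$,}
$$
\|a\circ b\|_s\le\|(e^{\kappa n}a_n)\|_2\,\|(e^{\kappa n}b_n)\|_2,
\qquad \kappa=C_0s^{-3/2}.
$$

\medskip\noindent
{\bf Proof.} We may assume $\|a\|_2=\|b\|_2=1$. Put $r=a\circ b$ and
$L=\sum n(a_n^2+b_n^2)$. For $0<t<1$ let $\nu(t)$ be the number of $m$ with
$r(m)>t$. We claim that
\begin{equation}\label{nu}
\nu(t)\le1+16Lt^{-2}\sqrt{1-t^2}.
\end{equation}
For $m\ge1$ we have $r(m)^2\le\sum_{n\ge m}b_n^2$ and
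$r(-m)^2\le\sum_{n\ge m}a_n^2$. Hence $\sum_{m\ne0}r(m)^2\le L$ and
$\nu(t)\le1+Lt^{-2}$. This proves (\ref{nu}) when $t^2\le15/16$.

Suppose that $t^2>15/16$ and $\nu(t)\ge2$. There are two integers $m$ with
$r(m)>t$ whose difference is some $k\ge\nu(t)-1$. By (\ref{tv}), the distribution
$b^2$ and its translate by $k$ are at total variation distance at most
$\delta=2\sqrt{1-t^2}\le1/2$. Comparing the masses they give to half-lines, we
see that $b^2$ has mass at most $\delta$ on every block of $k$ consecutive
integers. Thus $\sum_{n\ge lk}b_n^2\ge1-l\delta$, and
$$
L\ge k\sum_{l\ge1}\max(0,1-l\delta)\ge k\int_1^{1/\delta}(1-x\delta)\,dx
\ge\frac k{8\delta}.
$$
This proves (\ref{nu}) in the remaining case. Consequently
$$
\sum_mr(m)^s=\int_0^1st^{s-1}\nu(t)\,dt
\le1+16Ls\int_0^1t^{s-3}\sqrt{1-t^2}\,dt\le1+C_0Ls^{-1/2}.
$$
So $\|r\|_s\le e^{\kappa L}$. By Jensen's inequality, $e^{\kappa L}$ is at most
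the right side in the lemma.

\bigskip
Put $W^*(j)=3+W(j+16)$. This function is increasing for $j\ge1$, and
$W^*(j)\asymp W(j)$ for $j\ge3$.

\bigskip\noindent
{\bf Lemma 5.} {\it If $f$ is a mean zero trigonometric polynomial of degree at
most $J$ and $\cA$ is a set of $N$ positive integers, then, with an absolute
implied constant,}
$$
\Big\|\frac1N\sum_{k\in\cA}f(kx)\Big\|_2^2\ll N^{-1/W^*(J)}\|f\|_2^2 .
$$

\medskip\noindent
{\bf Proof.} Treating positive and negative frequencies separately, we may
assume that the spectrum lies in $[1,J]$. Put $a(j)=|\hat f(j)|$, $s=W^*(J)$ and
$y=(\log(J+16))^{1/2}$. We apply Lemma 2 to $\circ$, with $q=2$,
$\sigma=\tau$ and $I_p=\{0,1,\ldots,[\log_2J]\}$. For $p>y$, Lemma 4 allows
$\sigma(p)=e^\kappa$ and $C_p=1$. For $p\le y$ we take $\sigma(p)=1$ and
$C_p=(1+2\log_2J)^{1/s}$; this is valid because the correlation of two unit
vectors supported in $I_p$ is bounded by $1$ and has at most $1+2\log_2J$
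non-zero values. An integer $j\le J$ has at most $\log J/\log y$ prime factors
exceeding $y$, counted with multiplicity. Therefore
$$
\|a\circ a\|_s\le\exp\Big(\frac{y\log(1+2\log_2J)}s
+\frac{2C_0\log J}{s^{3/2}\log y}\Big)\|a\|_2^2\ll\|f\|_2^2,
$$
by the choice of $s$ and $y$. Now
$|\int_0^1f(kx)\overline{f(lx)}\,dx|\le(a\circ a)(k/l)$. For fixed $l$ the
ratios $k/l$ are distinct, so H\"older's inequality gives
$$
\Big\|\sum_{k\in\cA}f(kx)\Big\|_2^2\le\sum_{l\in\cA}\sum_{k\in\cA}(a\circ a)(k/l)
\le N^{2-1/s}\|a\circ a\|_s ,
$$
as required.

\bigskip\noindent
{\bf Lemma 6.} {\it Let $d\ge2$, $0<\delta<1$ and $1/d\le\eta\le1/2$. Let $D$ be
the product of the first $d$ primes, $L=\lceil\pi\sqrt d/\delta\rceil$ and
$Y=D^L$. Then there is a union $E\subset\mathbb R/\mathbb Z$ of at most $Y^{12}$
arcs such that $\eta/2\le\lambda(E)\le2\eta$ and}
$$
\lambda\{x\in E:\ ax\notin E\}\le2\delta\eta\qquad\text{for every } a\mid D .
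$$

\medskip\noindent
{\bf Proof.} For $t\mid Y$ put
$\mu(t)=\prod_{p\mid D}(2/L)\sin^2(\pi v_p(t)/L)$, and let $\mu$ vanish at all
other rationals. This is a probability distribution. If $\mu(t)>0$ and
$a\mid D$, then $at\mid Y$. Since
$$
\frac2L\sum_{n=0}^{L-1}\sin\frac{\pi n}L\sin\frac{\pi(n+1)}L=\cos\frac\pi L,
$$
inequality (\ref{tv}) gives, for $a\mid D$,
\begin{equation}\label{mu}
\sum_t\max(0,\mu(t)-\mu(t/a))\le\big(1-\cos^{2d}(\pi/L)\big)^{1/2}
\le\pi\sqrt d/L\le\delta .
\end{equation}
Divide the circle into $M=Y^{10}$ equal cells, and give the cells independent
labels, uniform on $[0,1]$. Let $\omega(x)$ be the label of the cell containing
$x$, and set
$$
E=\{x:\ \omega(tx)<\eta\mu(t)\ \text{for some } t\mid Y\}.
$$
This is a union of at most $MY^2$ arcs. For every $x$ we have
$P(x\in E)\le\eta$. Outside a set of $x$ of measure at most $2Y/M$, the points
$tx$, $t\le Y$, lie in different cells, and then $P(x\in E)\ge1-e^{-\eta}$.
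Hence $2\eta/3\le\E\lambda(E)\le\eta$.

If $x\in E$ and $ax\notin E$, then $\eta\mu(t/a)\le\omega(tx)<\eta\mu(t)$ for
some $t$. So by (\ref{mu}) the set $E_a=\{x\in E:ax\notin E\}$ satisfies
$\E\lambda(E_a)\le\delta\eta$.

Whether $x$ belongs to $E$, or to $E_a$, depends only on the labels at the points
$tx$, $t\le Y$. The pairs $(x,x')$ for which some $tx$ and $t'x'$ share a cell
have measure at most $Y^2/M$. Thus each of the $2^d+1\le Y$ variables
$\lambda(E)$, $\lambda(E_a)$ has variance at most $Y^{-8}$. By Chebyshev's
inequality there is a choice of labels for which all of them are within $Y^{-3}$
of their means. As $Y\ge\max(6,d/\delta)$, we have $Y^{-3}\le\delta\eta/6$, and
this choice has the required properties.

\bigskip\noindent
{\bf Proof of Theorem 2.} Assume (\ref{W}). Write $f=\sum_{m\ge2}f_m$, where
$f_m$ contains the frequencies with $2^{m-1}<W^*(|j|)\le2^m$. Then
$\sum2^m\|f_m\|_2^2<\infty$. Let $\e_l$ be the supremum of
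$\|2^{-l}\sum_{k\in\cA}f(kx)\|_2$ over all sets $\cA$ of $2^l$ positive integers.
By Lemma 5, $\e_l\ll\sum_m2^{-l/2^{m+1}}\|f_m\|_2$. Squaring and summing over
$l\ge0$ gives
$$
\sum_l\e_l^2\ll\sum_{m,m'}\min(2^m,2^{m'})\|f_m\|_2\|f_{m'}\|_2
\ll\sum_m2^m\|f_m\|_2^2<\infty ,
$$
where we used $\min(2^m,2^{m'})=2^{-|m-m'|/2}2^{(m+m')/2}$. Put
$$
M_m(x)=2^{-m}\max_{N\le2^m}\Big|\sum_{k\le N}f(n_kx)\Big| .
$$
By (\ref{rm}), $\|M_m\|_2\le\sum_{l\le m}2^{-(m-l)/2}\e_l$, and so
$\sum\|M_m\|_2^2\ll\sum\e_l^2<\infty$. Thus $M_m\to0$ a.e., which is
(\ref{slln}).

We turn to the converse. Replacing $w(j)$ by $\max_{3\le j'\le j}w(j')$ and
putting $w(j)=0$ for $j<3$, we may assume that $w$ is non-decreasing. The
construction proceeds in stages $\nu=1,2,\ldots$. At stage $\nu$ we apply Lemma 6
with
$$
\delta=1/(8\nu),\qquad d=2\nu m,\qquad \eta=1/m,
$$
where $m=m_\nu$ is large. We obtain a set $E_\nu$ consisting of at most
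$Z_\nu=Y^{12}$ arcs. For fixed $\nu$ and $m\to\infty$ we have
$\log Z_\nu\asymp m^{3/2}\log m$, and hence $W(Z_\nu^2)\asymp m$. Since $w=o(W)$,
we can choose $m$ so that
\begin{equation}\label{choice}
\lambda(E_\nu)<\e2^{-\nu},\qquad \lambda(E_\nu)\,w(Z_\nu^2)\le2^{-\nu},\qquad
Z_\nu\ge2^\nu,
\end{equation}
and so that $2^{\nu m}$ exceeds the number of terms $n_k$ chosen at earlier
stages.

For each $l$ with $m<l\le2m$ choose a set $\cA_{\nu,l}$ of $2^{\nu l}$ divisors
of $D$. Let $F_{\nu,l}$ be the set of $x$ such that $ax\in E_\nu$ for a
proportion at least $1-1/\nu$ of the $a\in\cA_{\nu,l}$. It is a finite union of
arcs. By Lemma 6 and Markov's inequality,
$$
\lambda(F_{\nu,l})\ge\lambda(E_\nu)-2\delta\eta\nu\ge\frac1{4m}.
$$
Append the blocks $Q_{\nu,l}\cA_{\nu,l}$, $l=m+1,\ldots,2m$, to the sequence
$(n_k)$, choosing the integers $Q_{\nu,l}$ successively. We take each so large
that its block lies to the right of all earlier terms, and that the event
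$\Omega_{\nu,l}=\{x:Q_{\nu,l}x\in F_{\nu,l}\}$ satisfies
$$
\lambda(\Omega\cap\Omega_{\nu,l})\ge\tfrac12\lambda(\Omega)\lambda(F_{\nu,l})
$$
for every $\Omega$ in the finite algebra generated by the earlier events. This is
possible because $\lambda\{x\in\Omega:Qx\in F\}\to\lambda(\Omega)\lambda(F)$ as
$Q\to\infty$.

Every stage contributes at least $1/4$ to $\sum\lambda(F_{\nu,l})$. So the set of
$x$ avoiding all events from a given stage on has measure at most
$\prod(1-\lambda(F_{\nu,l})/2)=0$. Thus almost every $x$ lies in infinitely many
$\Omega_{\nu,l}$.

Put $E=\bigcup E_\nu$, so that $\lambda(E)<\e$. The block with index $(\nu,l)$
has $2^{\nu l}$ terms and is preceded by at most $2\cdot2^{\nu(l-1)}$ terms. If
$x\in\Omega_{\nu,l}$ and $n_N$ is the last term of this block, then
$$
\frac1N\sum_{k\le N}{\bf 1}_E(n_kx)\ge\frac{1-1/\nu}{1+2^{1-\nu}} .
$$
Hence the limsup in the theorem equals $1$ a.e.

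It remains to check the Fourier condition. The symmetric difference of $E$ and
$E+h$ is contained in the union of those of $E_\nu$ and $E_\nu+h$. So by
(\ref{tail}),
$$
\sum_{j\ge n}|\hat{\bf 1}_E(j)|^2\le2\sum_\nu\min\big(\lambda(E_\nu),Z_\nu/n\big).
$$
Multiply by $w(n)-w(n-1)$ and sum over $n$, splitting the $\nu$-th term at
$n=Z_\nu^2$. Partial summation and the bound $w(n)\ll\log n$ give
$$
\sum_{j\ge3}|\hat{\bf 1}_E(j)|^2w(j)\ll
\sum_\nu\Big(\lambda(E_\nu)\,w(Z_\nu^2)+\frac{\log Z_\nu}{Z_\nu}\Big),
$$
which is finite by (\ref{choice}). This completes the proof.

\end{document}
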